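\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\vv}{{\mathbf v}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Geodesic cusp excursions of every depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haas showed that, for fixed $k\le 2$, a generic geodesic on a finite area hyperbolic surface $S$ makes about $kt/(\pi\area(S))$ excursions into the cusp neighborhood $C_k$ by time $t$. We prove this on every finite area orbifold, uniformly in all $k$ with $kt/\log\log t\to\infty$. This range is best possible. The error term has the optimal order throughout the range when the Eisenstein series of the cusp has a pole in $(1/2,1)$, and up to $k=t$ when it does not. We also express the variance by the scattering matrix and decide exactly when the count satisfies the central limit theorem.
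\end{abstract}

\keywords{Hyperbolic surfaces, Fuchsian groups, geodesic flow, cusp, scattering matrix, metric diophantine approximation}
\maketitle

\section{Introduction}\label{intro}

The excursions of a geodesic into a cusp correspond to the good approximations of its endpoint by parabolic fixed points. Building on work of Nakada \cite{nakada} and Stratmann \cite{strat}, Haas \cite{haas} found the rate at which a generic geodesic makes excursions into a fixed cusp neighborhood. Here we let the neighborhood shrink or grow with time, at any speed, and ask how far his formula remains true and how large its error is.

Several parts of this picture are known. For a fixed neighborhood of any size the rate follows from the ergodic theorem and Veech's mean value formula \cite{veech}; see \cite{apt}. In the classical setting there are error terms and central limit theorems when the neighborhoods stay bounded \cite{samur,ag1,ag2}, and there is an error term with exponent $1/2+\epsilon$ for each fixed approximating function \cite{kmy}. The deepest excursions obey a Poisson law \cite{dfl}. Fixing the time and enlarging the neighborhood leads to counting a discrete planar orbit in dilates of a set, as in \cite{bnrw,bf}. Our estimates are uniform in both parameters. They show that on some surfaces, the modular surface among them, Gaussian behavior ends when the size of the neighborhood becomes comparable to the time, while on the others it continues for all larger sizes.

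\subsection{Counting cusp excursions}
Let $S=\HH/\Gamma$ be a non-compact hyperbolic 2-orbifold of finite area with a chosen cusp $P$. Normalize the Fuchsian group $\Gamma$ so that $P$ corresponds to $\infty$, with stabilizer generated by $z\mapsto z+1$. Let $C_k$ be the projection of $\{\im z>1/k\}$. A {\em $k$-excursion} of a geodesic is a tangency with the projection of a horocycle $\{\im z=1/d\}$ with $d<k$, and $d$ is its {\em depth}. For $\vv\in T_1S$ let $N_\vv(k)(t)$ be the number of $k$-excursions during $[0,t]$ of the geodesic tangent to $\vv$. Probabilities refer to the normalized Liouville measure $\mu$. Put
$$\rho=\frac1{\pi\area(S)},\qquad L(t)=\log\log t,\qquad
E_\vv(k)(t)=\sup_{0\le u\le t}|N_\vv(k)(u)-\rho ku|.$$
Theorem 1 of \cite{haas} says that $N_\vv(k)(t)\sim\rho kt$ almost surely for $k\le2$, under a restriction on the elements of order two in $\Gamma$. We make no such restriction.

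Let $\varphi(s)$ be the scattering coefficient of $P$, so that the Eisenstein series of $P$ has constant term $y^s+\varphi(s)y^{1-s}$ at $P$. Let $\alpha$ be the largest pole of $\varphi$ in $(1/2,1)$, and put $\alpha=1/2$ if there is none. For the modular surface $\alpha=1/2$.

\begin{thm}\label{counting}
There is a constant $C$, depending only on $S$ and $P$, such that the following holds for every $\epsilon>0$, almost all $\vv$ and all sufficiently large $t$.
\begin{itemize}
\item[{\rm (i)}] If $\alpha>1/2$, then
$$E_\vv(k)(t)\le C\Big(\sqrt{(k+k^{2\alpha})\,tL(t)}+L(t)\Big)\qquad\text{for all }k>0.$$
\item[{\rm (ii)}] If $\alpha=1/2$, then
$$E_\vv(k)(t)\le\begin{cases}
C\big(\sqrt{ktL(t)}+(1+k)L(t)\big)&\text{for all }0<k\le t,\\
\sqrt{kt}\,(\log kt)^{3+\epsilon}&\text{for all }k>t.\end{cases}$$
\end{itemize}
\end{thm}

Dividing by $kt$ gives the uniform version of Haas's formula.

\begin{cor}\label{uniform}
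For almost all $\vv$, if $t\kappa(t)/L(t)\to\infty$ then
$$\lim_{t\to\infty}\ \sup_{k\ge\kappa(t)}\Big|\frac{N_\vv(k)(t)}{kt}-\frac1{\pi\area(S)}\Big|=0.$$
\end{cor}

The next theorem shows that these results are sharp. The number $\sigma(k)$ in it is defined in Theorem \ref{variance}, and is comparable to $\sqrt{k+k^{2\alpha}}$.

\begin{thm}\label{sharp}
Each of the following holds for almost all $\vv$.
\begin{itemize}
\item[{\rm (i)}] For fixed $k$, $\displaystyle\limsup_{t\to\infty}\pm\frac{N_\vv(k)(t)-\rho kt}{\sqrt{2tL(t)}}=\sigma(k)$.
\item[{\rm (ii)}] Suppose $\lambda>0$, $\beta>1$ and $\rho\lambda(\beta\log\beta-\beta+1)<1$. With $k=\lambda L(t)/t$ we have $\limsup_{t\to\infty}N_\vv(k)(t)/(\rho kt)\ge\beta$.
\item[{\rm (iii)}] There are arbitrarily large $t$ such that $E_\vv(k)(t)\ge\frac12\rho kL(t)$ for all $1\le k\le t$, and $E_\vv(k)(t)\ge\frac14\rho\sqrt{kt\log t}$ for $k=\frac14t\log t$.
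\end{itemize}
\end{thm}

Thus Corollary \ref{uniform} fails for $\kappa(t)=\lambda L(t)/t$, however large $\lambda$ is. When $\alpha=1/2$, the error is $O(\sqrt{ktL(t)})$ uniformly for
$$\frac{\log\log t}{t}\le k\le\frac{t}{\log\log t},$$
and neither end of this range can be extended by a factor tending to infinity. We do not determine the best power of the logarithm when $\alpha=1/2$ and $k>t$. The two theorems place it between $1/2$ and $3$.

\subsection{Fluctuations of the count}
Write $N(k)(t)$ for the random variable $\vv\mapsto N_\vv(k)(t)$.

\begin{thm}\label{variance}
As $t\to\infty$, $\Var N(k)(t)\sim\sigma^2(k)\,t$ uniformly in $k>0$, where
\begin{equation}\label{sigma}
\sigma^2(k)=\rho k+\frac{\rho}{2\pi i}\int_{\re s=c}\varphi(s)\tan\Big(\frac{\pi s}2\Big)\frac{k^{2s}}{s^2}\,ds,\qquad\alpha<c<1.
\end{equation}
Moreover $\sigma^2(k)\asymp k+k^{2\alpha}$ on $(0,\infty)$. We have $\sigma^2(k)\sim\rho k$ as $k\to0$, and also as $k\to\infty$ if $\alpha=1/2$.
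\end{thm}

Let $h$ be the number of cusps. In Section \ref{varproof} the scattering matrix is used to define real functions $H_1,\dots,H_h$ on $(0,\infty)$ with $\sum_j\int H_j^2=1$.

\begin{thm}\label{laws}
Let $t\to\infty$ along a sequence, and let $k>0$ depend arbitrarily on $t$. Put $X=(N(k)(t)-\rho kt)/(\sigma(k)\sqrt t)$. Then $X$ converges in distribution to the standard normal law if and only if
$$kt\to\infty,\qquad\text{and either }\ \alpha>1/2\ \text{ or }\ k/t\to0.$$
The remaining cases are as follows.
\begin{itemize}
\item[{\rm (i)}] If $kt\to\lambda<\infty$, then $N(k)(t)$ converges to the Poisson law of mean $\rho\lambda$.
\item[{\rm (ii)}] If $\alpha=1/2$ and $t/k\to\lambda\in(0,\infty)$, then $(N(k)(t)-\rho kt)/k$ converges to the law with characteristic function
$$\xi\mapsto\exp\Big(\rho\lambda\sum_{j=1}^h\int_0^\infty\big(e^{i\xi H_j(x)}-1-i\xi H_j(x)\big)\,dx\Big).$$
\item[{\rm (iii)}] If $\alpha=1/2$ and $t/k\to0$, then $X\to0$ in probability.
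\end{itemize}
\end{thm}

Part (i) is the known Poisson law \cite{dfl}, included to complete the list. The symmetry between $k$ and $1/k$ comes from the functional equation of the scattering matrix. When $\alpha=1/2$ and $k$ is large, the variance is carried by the excursions of depth about $1/k$ into all of the cusps.

\subsection{Approximation by $\Gamma$-rationals}
A {\em $\Gamma$-rational} is a fraction $p/q$, where $(p,q)$ is the first column of a matrix in $\mathrm{SL}_2(\RR)$ representing an element of $\Gamma$, and $q>0$.

\begin{thm}\label{dioph}
For almost all $x\in(0,1)$,
$$\#\Big\{\frac pq\ \Big|\ q\le Q,\ \Big|x-\frac pq\Big|<\frac\theta{q^2}\Big\}\sim\frac{4\,\theta\log Q}{\pi\area(S)}$$
uniformly as $Q\to\infty$ and $\theta\log Q/\log\log\log Q\to\infty$.
\end{thm}

No upper bound on $\theta$ is needed. For $\mathrm{PSL}_2(\ZZ)$ the constant is $12/\pi^2$, and the case of fixed $\theta$ is classical; see \cite{erdos}.

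\subsection{The structure of the paper}
In Section \ref{excursions} we represent excursions by planar vectors, prove Theorem \ref{variance}, and show that counts over separated time intervals are nearly independent. Section \ref{generic} contains the proofs of Theorems \ref{counting} and \ref{sharp}. The limit laws are derived in Section \ref{limits} and Theorem \ref{dioph} in Section \ref{approximation}. The letters $C$ and $c$, when not otherwise defined, denote positive constants whose values may change.

\section{Excursions and Their Variance}\label{excursions}

\subsection{Excursions as vectors in the plane}
Replace $\Gamma$ by its preimage in $G=\mathrm{SL}_2(\RR)$. Let $P=P_1,\dots,P_h$ be the cusps. Choose $g_j\in G$, with $g_1=I$, so that $g_j\infty$ represents $P_j$ and the stabilizer of $\infty$ in $g_j^{-1}\Gamma g_j$ acts as the integer translations. Put $\Lambda_j=\Gamma g_je_1\subset\RR^2/\pm$, where $e_1=(1,0)$, and
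$$a_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad
n^+_r=\begin{pmatrix}1&r\\0&1\end{pmatrix},\qquad
n^-_r=\begin{pmatrix}1&0\\r&1\end{pmatrix}.$$
Identify $g\Gamma\in G/\Gamma$ with the initial vector of the projection of $t\mapsto g^{-1}a_{-t}i$. The geodesic flow becomes $g\mapsto a_tg$. If $w=(x,y)=g\gamma g_je_1$, then $\im((a_tg\gamma g_j)^{-1}i)=|a_tw|^{-2}$, and for $xy\ne0$
\begin{equation}\label{cosh}
|a_tw|^2=d\cosh(t-u),\qquad d=d(w)=2|xy|,\quad u=u(w)=\log|y/x|.
\end{equation}
So the excursions into $P_j$ correspond to the vectors $w\in g\Lambda_j$ off the axes, and $w$ has depth $d(w)$ and time $u(w)$. In each quadrant the area element is one quarter of the area element in the coordinates $(d,u)$.

Distinct vectors of $\bigcup_jg\Lambda_j$ satisfy
\begin{equation}\label{det}
|\det(w,w')|\ge1 .
\end{equation}
Indeed, after conjugating so that $w=e_1$, the parabolic generator fixing $w'$ has lower left entry $\pm\det(w,w')^2\neq0$, and Shimizu's lemma applies. On the other hand,
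\begin{equation}\label{sinh}
|\det(w,w')|=\sqrt{dd'}\,\big|\sinh\tfrac{u-u'}2\big|\quad\text{or}\quad\sqrt{dd'}\,\cosh\tfrac{u-u'}2,
\end{equation}
according as $xy$ and $x'y'$ have the same or opposite signs. Hence for every $\vv$, and at every cusp,
\begin{equation}\label{trivial}
N_\vv(k)(t)\le2+t/\arsinh(1/k).
\end{equation}

Let $F=(F_1,\dots,F_h)$ consist of bounded real measurable functions of bounded support in $(0,\infty)$. Define
$$N[F](t)=\sum_j\sum_{\substack{w\in g\Lambda_j\\0\le u(w)\le t}}F_j(d(w)),\qquad
\widetilde F(s)=\int_0^\infty F(x)x^{s-1}dx.$$
Norms and inner products of such $F$ are those of $L^2(0,\infty)^h$. For even $f$, unfolding gives the mean value formula $\int\sum_{w\in g\Lambda_j}f(w)\,d\mu=\rho\int_{\RR^2}f$ of \cite{veech}. The constant is found by taking the indicator of the unit disc, since $C_1$ has area one. Therefore
\begin{equation}\label{mean}
\EE N[F](t)=\rho t\sum_j\int F_j .
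\end{equation}

\subsection{The scattering matrix and the second moment}
Let $n_{ij}(c)$ be the number of vectors $(a,c)\in g_i^{-1}\Lambda_j$ with $0\le a<c$. By (\ref{det}) we have $c\ge1$, and the fractions $a/c$ with $c\le X$ are $X^{-2}$-separated modulo one. Thus
\begin{equation}\label{nij}
\sum_{c\le X}n_{ij}(c)\le X^2 .
\end{equation}
The scattering matrix $\Phi=(\varphi_{ij})$, with $\varphi_{11}=\varphi$, is given for $\re s>1$ by
$$\varphi_{ij}(s)=\sqrt\pi\,\frac{\Gamma(s-\frac12)}{\Gamma(s)}\sum_cn_{ij}(c)c^{-2s}.$$
We use the following facts from Selberg's theory \cite[Chapters 3 and 6]{iwaniec}. The matrix $\Phi$ is symmetric and meromorphic, and it is unitary on $\re s=1/2$. In $1/2\le\re s\le2$ it has finitely many poles, all simple and in $(1/2,1]$, and it is bounded away from them. Every entry has residue $\pi\rho$ at $s=1$. Let $s_l$ be the poles in $(1/2,1)$ and $R_l$ the residue matrices. If $s_l$ is a pole of $\varphi$ then $(R_l)_{11}>0$, and otherwise the first row and column of $R_l$ vanish.

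Second moments for planar orbits have been computed by unfolding in \cite{schmidt,km,bf}. We carry this out in the coordinates $(d,u)$.

\begin{prop}\label{second}
For all $t>0$,
\begin{equation}\label{var}
\frac{\Var N[F](t)}{\rho t}=\|F\|^2+\frac1{2\pi i}\int_{\re s=\frac12}\!m_t\,\widetilde F^{\,T}\Phi\widetilde F\,ds+\sum_lm_t(s_l)\widetilde F(s_l)^TR_l\widetilde F(s_l).
\end{equation}
Here $m_t$ does not depend on $F$, $|m_t|\le1$ on $\re s=1/2$, and $0<m_t(s_l)\le\tan(\pi s_l/2)$. On that line and at each $s_l$, $m_t(s)\to\tan(\pi s/2)$ as $t\to\infty$.
\end{prop}

\begin{proof}
By (\ref{trivial}) and Plancherel's theorem, both sides of (\ref{var}) are continuous under bounded almost everywhere convergence of $F$ with supports in a fixed bounded set. So we may take $F$ smooth with compact support in $(0,\infty)$.

Put $f_j(w)=F_j(d(w))\chi_{[0,t]}(u(w))$. The diagonal terms of $N[F](t)^2$ have mean $\rho t\|F\|^2$. For the other terms we unfold the sum over $w\in g\Lambda_i$. The vectors $w'\in g\Lambda_j$ with $\det(w,w')=c>0$ form $n_{ij}(c)$ arithmetic progressions with step $cw$, and unfolding averages each progression over its line. These pairs therefore contribute
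$$\rho\sum_cn_{ij}(c)\frac{\psi(c)}c,\qquad\psi(c)=\int_{\RR^2}\int_\RR f_i(w)f_j(cw^*+rw)\,dr\,dw,$$
where $\det(w,w^*)=1$. This is the pair formula of \cite{bf}. The function $\psi$ is continuous on $(0,\infty)$, and (\ref{sinh}) gives, for $\re s>1/2$,
\begin{align*}
\int_0^\infty\psi(c)c^{2s-2}dc&=\frac12\iint f_i(w)f_j(w')|\det(w,w')|^{2s-2}dw\,dw'\\
&=2^{-2s}\widetilde F_i(s)\widetilde F_j(s)\int_{-t}^t(t-|u|)\,b_s(u)\,du,
\end{align*}
where $b_s(u)=|2\sinh\frac u2|^{2s-2}+(2\cosh\frac u2)^{2s-2}$. Define
\begin{equation}\label{mt}
m_t(s)=\frac{2^{1-2s}\Gamma(s)}{\sqrt\pi\,\Gamma(s-\frac12)}\int_{-t}^t\Big(1-\frac{|u|}t\Big)b_s(u)\,du.
\end{equation}
By Mellin inversion the off-diagonal terms have mean
\begin{equation}\label{off}
\frac{\rho t}{2\pi i}\int_{\re s=2}m_t\,\widetilde F^{\,T}\Phi\widetilde F\,ds.
\end{equation}

If $z_1+z_2+z_3=1$ and all $\re z_i>0$, the sum of three beta integrals gives
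$$\int_\RR|x|^{z_1-1}|1-x|^{z_2-1}dx=\sqrt\pi\prod_{i=1}^3\frac{\Gamma(z_i/2)}{\Gamma((1-z_i)/2)}.$$
Take $z_1=1-s+i\nu$ and $z_2=2s-1$. The substitution $x=\pm e^u$ turns the left side into $\int b_s(u)e^{i\nu u}du$. Let $\omega_t$ be the Fej\'er probability density, whose Fourier transform is $(1-|u|/t)_+$. Then for $1/2<\re s<1$,
$$m_t(s)=\int m(s,\nu)\,\omega_t(\nu)\,d\nu,\qquad
m(s,\nu)=\frac{2^{1-2s}\Gamma(s)}{\Gamma(1-s)}\prod_\pm\frac{\Gamma(\frac{1-s\pm i\nu}2)}{\Gamma(\frac{s\mp i\nu}2)}.$$
Stirling's formula gives $|m(s,\nu)|\le C|s|$ for $1/2\le\re s\le3/4$, so $m_t$ extends continuously to $\re s=1/2$. On that line $|m(s,\nu)|=1$. The duplication and reflection formulas give $m(s,0)=\tan(\pi s/2)$. Since $\omega_t$ concentrates at $0$, and $b_s>0$ for real $s$, the stated properties of $m_t$ follow.

Finally, $m_t$ grows at most polynomially in $1/2\le\re s\le2$, while $\widetilde F$ decays rapidly. So we may move the line in (\ref{off}) to $\re s=1/2$. As $m_t(1)=t/\pi$, the pole at $1$ contributes the square of (\ref{mean}). The other poles give the last term of (\ref{var}).
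\end{proof}

In particular, if only the first component of $F$ is nonzero, then for all $t>0$
\begin{equation}\label{varbound}
\Var N[F](t)\le Ct\Big(\|F\|^2+\sum_{s_l\text{ a pole of }\varphi}\widetilde F_1(s_l)^2\Big).
\end{equation}

\subsection{Proof of Theorem \ref{variance}}\label{varproof}
Define operators on the real space $L^2(0,\infty)^h$ by
$$D_kF(x)=k^{-1/2}F(x/k),\qquad
\widetilde{MF}(1-s)=\tan(\pi s/2)\,\Phi(s)\widetilde F(s)\quad(\re s=\tfrac12).$$
The operator $M$ is orthogonal and symmetric, so $M^2=I$. Since $\widetilde{D_kF}(s)=k^{s-1/2}\widetilde F(s)$, we have $MD_k=D_{1/k}M$. Put
$$\mathbf e=(\chi_{(0,1)},0,\dots,0),\qquad H=(H_1,\dots,H_h)=M\mathbf e.$$
Then $N(k)(t)=\sqrt k\,N[D_k\mathbf e](t)$.

Replacing $m_t(s)$ by $\tan(\pi s/2)$ turns the first two terms on the right of (\ref{var}) into $\langle F+MF,F\rangle=\frac12\|F+MF\|^2$. The error is at most
\begin{equation}\label{err}
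\frac1{2\pi}\int_{\re s=1/2}|m_t(s)-\tan(\pi s/2)|\,|\widetilde F(s)|^2\,|ds|.
\end{equation}
This tends to zero as $t\to\infty$ and does not change when $F$ is replaced by $D_kF$. Hence $\Var N(k)(t)=t(\sigma^2(k)+o(k+k^{2\alpha}))$ uniformly in $k$, where
\begin{equation}\label{sigma2}
\sigma^2(k)=\frac{\rho k}2\|D_k\mathbf e+MD_k\mathbf e\|^2+\rho\sum_l(R_l)_{11}\tan\Big(\frac{\pi s_l}2\Big)\frac{k^{2s_l}}{s_l^2}.
\end{equation}
Moving the line of integration back to $\re s=c$ gives (\ref{sigma}).

By the Riemann--Lebesgue lemma, $\langle MD_kF,D_kF\rangle\to0$ as $k\to0$ or $k\to\infty$. This gives the asserted behavior at both ends. As $\sigma$ is continuous, it remains to show that it never vanishes. If $\sigma(k)=0$ then $MD_k\mathbf e=-D_k\mathbf e$, so
$$\tan(\pi s/2)\,\varphi(s)\,k^s/s=-k^{1-s}/(1-s)$$
on $\re s=1/2$, and hence for all $s$. This is impossible, because at $s=1$ the left side has a double pole and the right side a simple one.\qed

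\medskip
\noindent{\bf Remark.} For fixed $F$ and bounded $k$, the same argument shows that $t^{-1}\Var N[D_kF](t)$ is bounded for $t>0$ and converges uniformly in $k$ as $t\to\infty$. The limit tends to $\rho\|F\|^2$ as $k\to0$. Now let $N'$ count the $k$-excursions into all cusps in time $t$. As $k\to0$ and $t\to\infty$, its variance is asymptotic to its mean, so
\begin{equation}\label{rare}
\EE\,N'(N'-1)=o(kt)\qquad\text{as }t\to\infty,\ kt\to0.
\end{equation}

\subsection{Distant excursions are nearly independent}
A {\em box count} is the number of excursions into one cusp whose depth and time lie in given intervals.

\begin{lemma}\label{mixing}
Let $T\ge2$ and $\ell\ge0$. Suppose each of the events $A$ and $B$ is determined by at most $T$ box counts with depths at most $T$. Suppose the times lie in $[u-T,u]$ for $A$ and in $[u+\ell,u+\ell+T]$ for $B$. Then
$$|\mu(A\cap B)-\mu(A)\mu(B)|\le CT^2e^{-c\ell}.$$
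\end{lemma}

\begin{proof}
Take $u=0$ and write $\mu(A\cap B)=\int f(g)f'(a_\ell g)\,d\mu$. Here $f$ and $f'$ are indicators depending on times in $[-T,0]$ and $[0,T]$ respectively. Let $\delta$ be small and $|r|\le\delta$. On vectors with $u(w)\le1$, the maps $n_r^+$ and $a_r$ change $u$ and $\log d$ by $O(\delta)$. Apply (\ref{mean}) to neighborhoods of the boundaries of the boxes. It shows that these maps change $f$ by $O(\eta)$ in $L^2$, where $\eta=(T^3\delta)^{1/2}$. Likewise $n^-_r$ and $a_r$ change $f'$ by $O(\eta)$.

Let $f_1(g)$ and $f'_1(g)$ be the averages of $f(n^+_{r_1}a_{r_2}n^-_{r_3}g)$ and $f'(n^-_{r_1}a_{r_2}n^+_{r_3}g)$ against a smooth bump function of width $\delta$ in $(r_1,r_2,r_3)$. These are convolutions with smooth functions on $G$, so their Sobolev norms of any fixed order are $O(\delta^{-C})$.

Since $a_\ell n_r^-=n^-_{re^{-\ell}}a_\ell$, a change of variable shows that replacing $f$ by $f_1$ alters the integral by $O(\eta)$. Since $n_r^+a_\ell=a_\ell n^+_{re^{-\ell}}$, then replacing $f'$ by $f_1'$ alters it by $O(\eta+\delta^{-C}e^{-\ell})$. The geodesic flow mixes exponentially, with a constant controlled by Sobolev norms \cite{ratner}. So the resulting integral is $\mu(A)\mu(B)+O(\delta^{-C}e^{-c\ell})$. Take $\delta=e^{-c'\ell}$ with $c'$ small.
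\end{proof}

We use the lemma as follows. Let $X_1,X_2,\dots$ be finite vectors of box counts over successive time intervals. Suppose $X_i$ takes at most $Q_i$ values, and that the lemma gives the bound $\epsilon_i$ for events determined by $(X_1,\dots,X_{i-1})$ and by $X_i$. Summing over the values of $X_i$ shows that the joint law of these two is within $Q_i\epsilon_i$ of the product law in total variation. Berbee's coupling lemma \cite{berbee}, applied successively, then gives {\em independent} variables $X_i^*$ on an enlarged probability space, with $X_i^*$ distributed as $X_i$ and
\begin{equation}\label{couple}
\operatorname{Prob}(X_i\ne X_i^*)\le Q_i\epsilon_i.
\end{equation}
Suppose there are at most $T$ vectors, of bounded dimension, with all times and depths $O(T)$. Then $Q_i\le T^C$ by (\ref{trivial}). So gaps of length $A\log T$, with $A$ a large constant, make the total probability of a mismatch $O(T^{-10})$.

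\section{The Count Along a Generic Geodesic}\label{generic}

For intervals $I$ and $J$, let $R(I,J)$ be the number of excursions into $P$ with depth in $I$ and time in $J$, minus its mean $\rho|I||J|$.

\subsection{The error in unit time}
Let $Y(g)$ be the maximum of $1$ and the numbers $|w|^{-2}$ for $w\in\bigcup_jg\Lambda_j$. This is the height of the base point in the cusps, and $\mu(Y>y)\le C/y$.

\begin{lemma}\label{unit}
Suppose $\alpha=1/2$, $K\ge2$ and $0\le\tau\le1$. Let $I\subset[K,2K]$ have length $\delta K$ with $\delta\ge K^{-2}$, or else let $I\subset(0,2K]$ be arbitrary and put $\delta=1$. Then for every $g$,
$$|R(I,[0,\tau])|\le CK\delta^{1/40}\min(1,Y/K)^{1/10}.$$
\end{lemma}

\begin{proof}
We first show that for every $I\subset(0,2K]$
\begin{equation}\label{unit1}
|R(I,[0,\tau])|\le CK\min(1,Y/K)^{1/5}.
\end{equation}
For $Y\ge K$ this follows from (\ref{trivial}). For $Y<K$ we use the averaging argument of \cite{gn}. Let $U$ be the ball of small radius $\eta$ about the identity of $G$. Its elements change $u(w)$ and $\log d(w)$ by $O(\eta)$ when $|u(w)|\le2$. So for all $b\in U$, the count at $g$ lies between the counts at $bg$ in a fixed smaller box and a fixed larger box. The means of these two counts differ by $O(\eta K)$, and their variances are $O(K)$ by (\ref{varbound}).

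The ball $U$ has volume $\asymp\eta^3$. The map $b\mapsto bg\Gamma$ has multiplicity $O(Y)$ on $U$, since $O(Y)$ elements of $\Gamma$ move a point of height $Y$ a bounded distance. Averaging over $U$ and applying the Cauchy--Schwarz inequality gives
$$|R(I,[0,\tau])|\le C\eta K+C(KY\eta^{-3})^{1/2}.$$
The choice $\eta=c(Y/K)^{1/5}$ proves (\ref{unit1}).

It now suffices to prove $|R(I,[0,\tau])|\le CK\delta^{1/20}$ for $I\subset[K,2K]$, and to take the geometric mean with (\ref{unit1}). Put $z=K/Y$. If $z>\delta^{-1/4}$, this bound follows from (\ref{unit1}). Otherwise $z\le K^{1/2}$, so $Y>1$ and some $w_0\in g\Lambda_j$ has length $Y^{-1/2}$.

The vectors of $g\Lambda_1$ other than $w_0$ form progressions parallel to $w_0$, with steps of length at least $Y^{-1/2}$. The vectors being counted have length $O(\sqrt K)$, and hence $|\det(w_0,w)|=O(\sqrt z)$. By (\ref{nij}) they lie in $O(z)$ progressions. The region $\{d\in I,\ 0\le u\le\tau\}$ consists of strips of width $O(\delta\sqrt K)$ along arcs of hyperbolas of curvature $\asymp K^{-1/2}$. A line meets it in $O(1)$ segments, each of length $O(\sqrt{\delta K})$. The count is therefore at most
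$$1+Cz(1+\sqrt{\delta KY})=1+Cz+CK\sqrt{\delta z}\le CK\delta^{1/4}.$$
Its mean is at most $\rho\delta K$, which completes the proof.
\end{proof}

\subsection{Depths up to $t$}

\begin{prop}\label{moderate}
Put $\gamma=1$ if $\alpha=1/2$, and $\gamma=2/3$ otherwise. For almost all $\vv$, all large $t$ and all $0<k\le t^\gamma$,
$$E_\vv(k)(t)\le C\Big(\sqrt{(k+k^{2\alpha})tL(t)}+(1+k)L(t)\Big).$$
\end{prop}

\begin{proof}
We use Bernstein's inequality \cite[Theorem 2.10]{blm}, in the maximal form obtained from Doob's inequality. If the $Z_i$ are independent and centered, and $\sum_i\EE|Z_i|^p\le\frac12p!\,vB^{p-2}$ for all integers $p\ge2$, then
\begin{equation}\label{bern}
\operatorname{Prob}\Big(\max_m\Big|\sum_{i\le m}Z_i\Big|\ge\sqrt{2vx}+Bx\Big)\le2e^{-x}.
\end{equation}

It suffices to treat $t=T=2^n$. Write $L=\log n$. By monotonicity in $k$ we may assume $k\ge L/T$. Cover the remaining range by $O(n)$ intervals $[K,2K]$ with $L/T\le K\le T^\gamma$. Fix one of them and put $V=K+K^{2\alpha}$. By the Borel--Cantelli lemma, it is enough to prove the bound on $[K,2K]$ outside an event of probability $O(n^{-5})$.

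Let $j_0$ be the least integer with $2^{j_0}\ge\sqrt{KT/L}$. The intervals of {\em level} $j$, for $0\le j\le j_0$, are the $2^j$ equal parts of $[K,2K)$. We also assign level $0$ to $(0,K)$. Rounding $k$ up or down to an endpoint of level $j_0$ changes $\rho kT$ by at most $\rho\sqrt{KTL}$, so we need only consider such endpoints. Then $(0,k)$ is the union of $(0,K)$ and at most one further interval of each level.

Divide time into blocks $J_i$ of length $\ell=An$, with $A$ a large integer. For $I$ of level $j$ put $Z_i=R(I,J_i)$. By (\ref{varbound}), $\EE Z_i^2\le C2^{-j}V\ell$. We claim that the moment condition for (\ref{bern}) holds with $v=C2^{-j/20}VT$ and
$$B=B_j=\begin{cases}C&\text{if }K\le T^{-1/2},\\
C(1+K)n&\text{if }T^{-1/2}<K\le T^{2/3},\\
CK2^{-j/40}&\text{if }K>T^{2/3}.\end{cases}$$
In the first two cases $|Z_i|\le B_j$ by (\ref{trivial}), which is enough.

In the third case $\alpha=1/2$. Let $Y_i$ be the largest height attained during $J_i$, and put $W_i=\log^+(Y_i/K)$. The height changes by a factor of at most $e$ in unit time, so
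\begin{equation}\label{tail}
\mu(W_i>x)\le C\ell e^{-x}/K\qquad(x\ge0).
\end{equation}
Apply Lemma \ref{unit} on each unit interval of $J_i$. Those starting at height at most $T^{1/2}$ contribute $O(\ell T^{-1/60})$ to the sum of the factors $\min(1,Y/K)^{1/10}$. By (\ref{det}), two times at which different vectors have squared length less than $T^{-1/2}$ are at least $\log T$ apart. So the other unit intervals are accounted for by $O(1)$ vectors. By (\ref{cosh}), the height given by each of these is at most $2Y_ie^{-|t-t'|}$ on $J_i$, for some $t'\in J_i$. Each therefore contributes $O(1+W_i)$ to the sum. Thus $|Z_i|\le b(1+W_i)$ with $b=CK2^{-j/40}$, and (\ref{tail}) gives
$$\EE|Z_i|^p\le(2b)^{p-2}\EE Z_i^2+(2b)^p\,\EE W_i^p\le Cp!\,(2b)^{p-2}2^{-j/20}K\ell.$$
This proves the claim.

For each $I$, use (\ref{couple}) to replace the odd-numbered $Z_i$ by independent variables, and do the same for the even-numbered ones. Apply (\ref{bern}) with $x=j+5L$. The exceptional probabilities, summed over all $I$, are $O(n^{-5})$. Outside the exceptional events, the error at the end of any block is at most
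$$C\sum_{j\le j_0}\Big(\sqrt{2^{-j/20}VT(j+L)}+B_j(j+L)\Big)\le C\sqrt{VTL}+C\sum_{j\le j_0}B_j(j+L).$$
In the first case the last sum is $O(2^{j_0}L)=O(\sqrt{KTL})$. In the second it is $O((1+K)n^3)=O(\sqrt{KT})$. In the third it is $O(KL)$.

An incomplete block contributes $O(B_0)$ in the first two cases. In the third it contributes $O(K(1+\max W_i))$, by the argument above. By (\ref{tail}), $\max W_i\le\log(T/K)+5L$ outside an event of probability $O(n^{-5})$. Since $K\log(T/K)\le C\sqrt{KT}$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{counting}}
Let $\sum_{i=0}^mc_iz^i=\prod(z-2^{s_l})$, where the product is over the poles of $\varphi$ in $(1/2,1)$ and equals $1$ if there are none. Put
$$R'(I,J)=\sum_ic_iR(2^iI,J).$$
The Mellin transform of $\sum_ic_i\chi_{2^iI}$ vanishes at those poles, so $\EE R'(I,J)^2\le C|I||J|$ by (\ref{varbound}). We show by the dyadic method of \cite{schmidt} that, almost surely,
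\begin{equation}\label{allk}
\sup_{u\le t}|R'((0,k),[0,u])|\le\sqrt{kt}\,(\log kt)^{3+\epsilon}\qquad\text{for large $t$ and all }k\ge1.
\end{equation}

Let $K=2^a$, $T=2^n$ and $b=a+n$. Divide each side of $(0,K]\times[0,T]$ into $2^b$ equal parts. A grid rectangle with a corner at the origin is a union of $O(b^2)$ dyadic rectangles. The dyadic rectangles come in $O(b^2)$ shapes, and the second moments for each shape sum to $O(KT)$. By the Cauchy--Schwarz inequality, the maximum of $|R'|$ over these grid rectangles has second moment $O(b^4KT)$. It exceeds $b^{3+\epsilon/2}\sqrt{KT}$ with probability $O(b^{-2-\epsilon})$.

Rounding $u$ to the grid changes $R'$ by $O(1)$, by (\ref{trivial}). Rounding $k$ changes it by at most $O(1)$ plus a constant times the counts in $m+1$ boxes $2^iI\times[0,T]$ with $|I|=1/T$. There are $O(KT)$ such boxes, and each count has second moment $O(1)$ by (\ref{varbound}). So all of them are at most $b^3\sqrt{KT}$ outside an event of probability $O(b^{-6})$. These probabilities are summable over $(a,n)$, and (\ref{allk}) follows.

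If $\alpha=1/2$ then $R'=R$, and (\ref{allk}) together with Proposition \ref{moderate} proves (ii).

Now let $\alpha>1/2$. Proposition \ref{moderate} proves (i) for $k\le t^{2/3}$. For larger $k$ write $k=2^nk_0$ with $t^{1/2}\le k_0<2t^{1/2}$. Fix $u\le t$ and put $r_j=R((0,2^jk_0),[0,u])$. Then (\ref{allk}), with $\epsilon=1$, bounds $\sum_ic_ir_{j+i}$ for every $j\ge0$. The characteristic roots of this recurrence are positive and simple, and the largest is $2^\alpha$. Therefore
$$|r_n|\le C2^{n\alpha}\Big(\max_{j<m}|r_j|+\sum_{j\ge0}2^{-j\alpha}\sqrt{2^jk_0t}\,\log^4(2^jk_0t)\Big).$$
The maximum is $O(k_0^\alpha\sqrt{tL(t)})$ by Proposition \ref{moderate}. The sum is $O(\sqrt{k_0t}\log^4t)$, which is smaller because $k_0\ge t^{1/2}$. Hence $|r_n|\le Ck^\alpha\sqrt{tL(t)}$.\qed

\subsection{Proof of Theorem \ref{sharp}}
For (i), divide time into alternating long and short blocks, of lengths $i^{1/2}$ and $i^{1/4}$ for $i=1,2,\dots$. The probabilities (\ref{couple}) are summable for each of the two families. So the counts in each family eventually agree with an independent sequence.

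The $i$th pair of blocks ends at a time $t\asymp i^{3/2}$, and its counts are $O(t^{1/3})$. By Theorem \ref{variance}, the variances up to this time sum to $(\sigma^2(k)+o(1))t$ for the long blocks and to $O(t^{5/6})$ for the short ones. Kolmogorov's law of the iterated logarithm, applied to both families, gives (i).

For (ii), fix $Q>2$ and put $t_n=Q^n$ and $k_n=\lambda L(t_n)/t_n$. Fill $[2t_{n-1},t_n]$ with blocks of length $t_n^{1/2}$, separated by gaps of length $t_n^{1/4}$. By (\ref{couple}) we may treat the counts of $k_n$-excursions in these blocks, for all $n$ together, as independent. By (\ref{mean}) and (\ref{rare}), a block contains a $k_n$-excursion with probability asymptotic to $\rho k_nt_n^{1/2}$. So the number of occupied blocks at stage $n$ is binomial, with mean $\mu_n\sim(1-2/Q)\rho\lambda\log n$. By Stirling's formula it equals $\lceil\beta\mu_n\rceil$ with probability
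$$\exp\big(-(\beta\log\beta-\beta+1+o(1))\mu_n\big),$$
which is at least $1/n$ for large $n$. The second Borel--Cantelli lemma shows that the upper limit in (ii) is at least $(1-2/Q)\beta$. Let $Q\to\infty$.

For (iii), repeat this construction with $k_n=1/(t_n\log t_n)$. Some block at stage $n$ is now occupied with probability $\asymp1/n$. Hence almost every geodesic has excursions $w$ with arbitrarily large time $u$ and depth $d<1/(u\log u)$. This is also a case of Sullivan's theorem \cite{sullivan}.

Given such an excursion, put $t=u+L(u)$. If $|\tau-u|\le L(u)-2$, then $|a_\tau w|^2<e^{-2}/u$ by (\ref{cosh}). By (\ref{det}), no other excursion of depth less than $t$ occurs at such a time $\tau$. So for $k\le t$ the count grows by at most one over an interval of length $2L(u)-4$, and
$$2E_\vv(k)(t)\ge\rho k(2L(u)-4)-1.$$
For $k=\frac14t\log t$, the same argument on the interval $|\tau-u|\le1$ gives $2E_\vv(k)(t)\ge2\rho k-1$. Both assertions follow.\qed

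\section{Limit Laws}\label{limits}

Write $\overline N[F]=N[F](t)-\EE N[F](t)$. By a {\em step function} we mean an $F$ whose components are finite linear combinations of indicators of bounded intervals.

\subsection{Bounded depths}

\begin{lemma}\label{bounded}
Let $F$ be a step function, and let $t\to\infty$ with $k$ bounded.
\begin{itemize}
\item[{\rm (i)}] If $kt\to\infty$ and $t^{-1}\Var N[D_kF](t)\to v$, then $\overline N[D_kF]/\sqrt t$ converges to the centered normal law of variance $v$.
\item[{\rm (ii)}] If $kt\to\lambda<\infty$, then the characteristic function of $N[F(\cdot/k)](t)$ tends to $\exp\big(\rho\lambda\sum_j\int(e^{i\xi F_j}-1)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), put $\omega=(kt)^{1/8}$ and $\ell=A\log t$. Divide $[0,t]$ into blocks of length $\omega\ell$ and gaps of length $\ell$. Apply (\ref{couple}) to the blocks and, separately, to the gaps. By the remark in Section \ref{varproof}, the variances of the gaps and of the final incomplete piece sum to $o(t)$, and those of the blocks sum to $(v+o(1))t$.

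By (\ref{trivial}), a block contains $O(\omega)$ of the excursions being counted if $k\le t^{-1/2}$, and $O(\omega\log t)$ otherwise. In both cases this is $o(\sqrt{kt})$. So each block contributes $o(\sqrt t)$ to $\overline N[D_kF]$, uniformly, and Lindeberg's theorem applies.

For (ii), use blocks of length $t^{1/2}$ and gaps of length $t^{1/4}$. By (\ref{mean}) and (\ref{rare}), with probability tending to one every excursion being counted lies in a complete block, and no block contains two. The same two formulas show that the characteristic function for one block is
$$1+\rho kt^{1/2}\sum_j\int(e^{i\xi F_j}-1)+o(kt^{1/2}).$$
By (\ref{couple}) we may multiply these over the $(1+o(1))t^{1/2}$ blocks.
\end{proof}

\subsection{Proof of Theorem \ref{laws}}
We may pass to subsequences, so assume that $k$ is bounded or tends to infinity. If $k$ is bounded, Lemma \ref{bounded} with $F=\mathbf e$ gives the normal limit when $kt\to\infty$, and it also gives part (i).

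Suppose that $k\to\infty$ and $\alpha>1/2$. For fixed $k'$, the Mellin transform of $k^{-\alpha}\chi_{(0,k)}-(k')^{-\alpha}\chi_{(0,k')}$ vanishes at $\alpha$. By (\ref{varbound}), for $k\ge k'\geq1$,
$$\Var\big(k^{-\alpha}N(k)(t)-(k')^{-\alpha}N(k')(t)\big)\le Ct\,(k')^{-c}.$$
By (\ref{sigma2}), $\sigma(k)/k^\alpha$ has a positive limit. The normal limit for $k$ therefore follows from the one for $k'$ on letting $k'\to\infty$.

Suppose that $k\to\infty$ and $\alpha=1/2$, so that $\sigma^2(k)\sim\rho k$. Let $F$ be a step function and apply (\ref{var}) to $F'=D_k\mathbf e-D_{1/k}F$. Since $M^2=I$ and $MD_k\mathbf e=D_{1/k}H$,
$$\tfrac12\|(I+M)F'\|^2=\tfrac12\|(I+M)D_{1/k}(H-F)\|^2\le2\|H-F\|^2.$$
The error (\ref{err}) tends to zero, because $|\widetilde{F'}|\le|\widetilde{\mathbf e}|+|\widetilde F|$ on $\re s=1/2$. The first row and column of each $R_l$ vanish, so the residue terms are $O(k^{1-2s_l})$ and also tend to zero. Thus
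\begin{equation}\label{dual}
\limsup\ \EE\Big(\frac{N(k)(t)-\rho kt}{\sqrt{kt}}-\frac{\overline N[D_{1/k}F]}{\sqrt t}\Big)^2\le2\rho\|H-F\|^2.
\end{equation}
We apply Lemma \ref{bounded} with $1/k$ in place of $k$, and then let $F\to H$ in $L^2$.

If $t/k\to\infty$, the second fraction in (\ref{dual}) converges to the normal law of variance $\rho\|F\|^2$. Since $\|H\|=1$, the limit of $X$ is standard normal.

If $t/k\to\lambda\in(0,\infty)$, multiply both fractions by $\sqrt{t/k}$. They become $(N(k)(t)-\rho kt)/k$ and $\overline N[F(k\,\cdot)]$. The second converges to the law in part (ii), with $F$ in place of $H$. This is the law of a compensated Poisson integral, which depends continuously on $F\in L^2$. That proves (ii).

If $t/k\to0$, then $N[D_{1/k}F](t)=0$ with probability tending to one, and its mean is $O(t/\sqrt k)=o(\sqrt t)$. That proves (iii).

Finally, if the condition in the theorem fails, some subsequence falls under (i), (ii) or (iii). Along it, the limit of $X$ is either zero or an infinitely divisible law with nonzero L\'evy measure. It is therefore not standard normal.\qed

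\section{Diophantine Approximation by $\Gamma$-rationals}\label{approximation}

\subsection{Vertical geodesics}
For $x\in(0,1)$ the set $n^+_{-x}\Lambda_1$ consists of the vectors $(p-qx,q)$. For $q>0$ such a vector has depth $2q^2|x-p/q|$ and time $-\log|x-p/q|$. Let $N_x(k)(t)$ be the corresponding count.

\begin{lemma}\label{vertical}
For almost all $x$, Corollary \ref{uniform} holds with $N_x$ in place of $N_\vv$.
\end{lemma}

\begin{proof}
By Fubini's theorem, for almost all $x$ there are $r,r'\in[-\frac12,\frac12]$ such that the corollary holds for $\vv=a_{r'}n^-_rn^+_{-x}\Gamma$. On vectors with $u(w)\ge\log t$, the matrix $a_{r'}n_r^-$ and its inverse multiply depths by $1+O(1/t)$ and shift times by $O(1)$. So by (\ref{trivial}), $N_x(k)(t)$ lies between the two numbers $N_\vv(k(1\pm C/t))(t)$, up to an error
$$O\big(1+\log t/\arsinh(1/(2k))\big).$$
This is $O(1)$ for $k\le t^{-1/2}$ and $O((1+k)\log t)$ otherwise. It is therefore $o(kt)$ uniformly in the range of the corollary.
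\end{proof}

\subsection{Proof of Theorem \ref{dioph}}
We count the fractions with $q\le\sqrt\theta$ and those with $q>\sqrt\theta$ separately.

The first kind occur only if $\theta\ge1$. The series $\sum n_{11}(q)q^{-2s}$ has residue $\rho$ at $s=1$, so Karamata's Tauberian theorem gives $\sum_{q\le X}n_{11}(q)q^{-2}\sim2\rho\log X$. Put $X=\min(Q,\sqrt\theta)$. By periodicity and (\ref{nij}), the number of fractions of the first kind is
$$\sum_{q\le X}n_{11}(q)\big(2\theta q^{-2}+O(1)\big)=4\rho\theta\log X+o(\theta\log Q).$$

The second kind occur only if $\theta<Q^2$. Put $t=\log(Q^2/\theta)$. Their number differs from $N_x(2\theta)(t)$ only through fractions with $q\le\sqrt\theta$ and $|x-p/q|\le1$, or with $q\le Q$ and $|x-p/q|\le\theta/Q^2$. By (\ref{det}) there are $O(1+\theta)$ of these. Use Lemma \ref{vertical} when $t\ge\sqrt{\log Q}$, and (\ref{trivial}) when $t$ is smaller. It follows that the number of fractions of the second kind is
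$$2\rho\theta\log(Q^2/\theta)+o(\theta\log Q).$$

Add the two counts, noting that $\log\theta=o(\log Q)$ in our range when $\theta<1$. In every case the total is $(4\rho+o(1))\,\theta\log Q$.\qed

\begin{thebibliography}{99}

\bibitem{ag1} G. Aggarwal and A. Ghosh, {\em L\'evy--Khintchine theorems: effective results and central limit theorems}, arXiv:2504.20718.

\bibitem{ag2} G. Aggarwal and A. Ghosh, {\em The Doeblin--Lenstra conjecture: effective results and central limit theorems}, arXiv:2507.19084.

\bibitem{apt} J. Athreya, A. Parrish and J. Tseng, {\em Ergodic theory and Diophantine approximation for translation surfaces and linear forms}, Nonlinearity 29 (2016).

\bibitem{berbee} H. Berbee, {\em Random Walks with Stationary Increments and Renewal Theory}, Math. Centre Tracts 112, Amsterdam, 1979.

\bibitem{blm} S. Boucheron, G. Lugosi and P. Massart, {\em Concentration Inequalities}, Oxford Univ. Press, 2013.

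\bibitem{bf} C. Burrin and S. Fairchild, {\em Pairs in discrete lattice orbits with applications to Veech surfaces}, with an appendix by J. Chaika, arXiv:2211.14621.

\bibitem{bnrw} C. Burrin, A. Nevo, R. R\"uhr and B. Weiss, {\em Effective counting for discrete lattice orbits in the plane via Eisenstein series}, Enseign. Math. 66 (2020).

\bibitem{dfl} D. Dolgopyat, B. Fayad and S. Liu, {\em Multiple Borel--Cantelli lemma in dynamics and MultiLog law for recurrence}, J. Mod. Dyn. 18 (2022).

\bibitem{erdos} P. Erd\H{o}s, {\em Some results on diophantine approximation}, Acta Arith. 5 (1959).

\bibitem{gn} A. Gorodnik and A. Nevo, {\em Counting lattice points}, J. Reine Angew. Math. 663 (2012).

\bibitem{haas} A. Haas, {\em Geodesic cusp excursions and metric diophantine approximation}, Math. Res. Lett. 16 (2009); arXiv:0709.0313.

\bibitem{iwaniec} H. Iwaniec, {\em Spectral Methods of Automorphic Forms}, 2nd ed., Amer. Math. Soc., 2002.

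\bibitem{km} D. Kelmer and A. Mohammadi, {\em Logarithm laws for one parameter unipotent flows}, Geom. Funct. Anal. 22 (2012).

\bibitem{kmy} D. Koukoulopoulos, J. Maynard and D. Yang, {\em An almost sharp quantitative version of the Duffin--Schaeffer conjecture}, arXiv:2404.14628.

\bibitem{nakada} H. Nakada, {\em On metrical theory of diophantine approximation over imaginary quadratic field}, Acta Arith. 51 (1988).

\bibitem{ratner} M. Ratner, {\em The rate of mixing for geodesic and horocycle flows}, Ergodic Theory Dynam. Systems 7 (1987).

\bibitem{samur} J. Samur, {\em A functional central limit theorem in Diophantine approximation}, Proc. Amer. Math. Soc. 111 (1991).

\bibitem{schmidt} W. M. Schmidt, {\em A metrical theorem in geometry of numbers}, Trans. Amer. Math. Soc. 95 (1960).

\bibitem{strat} B. Stratmann, {\em A note on counting cuspidal excursions}, Ann. Acad. Sci. Fenn. Ser. A I Math. 20 (1995).

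\bibitem{sullivan} D. Sullivan, {\em Disjoint spheres, approximation by imaginary quadratic numbers, and the logarithm law for geodesics}, Acta Math. 149 (1982).

\bibitem{veech} W. A. Veech, {\em Siegel measures}, Ann. of Math. 148 (1998).

\end{thebibliography}

\end{document}
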